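\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper, total={6.5in, 8.6in}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem}{\textbf{Main Problem}}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\Kp}{K_{par}G}
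\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}

\title{On the partial cohomological dimension of a group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the partial cohomological dimension of every group $G$ over every nonzero commutative ring $K$. If $|G|=\aleph_n$, then
$\cd^{par}_K(G)=\max\{\cd_K(G),\hd_K(G)+n\}$,
and if $|G|\geq\aleph_\omega$, then $\cd_K^{par}(G)=\infty$.
This extends Jerez's result for countable groups and disproves two conjectures of Alves, Dokuchaev and Kochloukova.
We also show that the isomorphism $H^\bullet_{par}(G,M)\cong H^\bullet(G,\Hom_{\Kp}(\Lambda(\Kp),M))$ holds for all $M$ only when $G$ is countable.
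For locally finite groups the partial and the classical dimensions always agree. To prove this we show, in ZFC, that a locally finite group of cardinality $\aleph_n$ has cohomological dimension at least $n+1$, as conjectured by Holt.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Partial representations of a group $G$, introduced by Exel \cite{Exel}, arise when an ordinary representation is compressed to a suitable direct summand of the underlying module. They are the modules over the partial group algebra $\Kp$. The role of the trivial module is played by a commutative subalgebra $\cB$ of $\Kp$, and Alvares, Alves and Redondo \cite{AAR} defined partial group cohomology by $H^\bullet_{par}(G,M)=\Ext^\bullet_{\Kp}(\cB,M)$.

The projective dimension of $\cB$ is the \textit{partial cohomological dimension} $\cd_K^{par}(G)$. Working over a field, Alves, Dokuchaev and Kochloukova \cite{ADK} proved that $\cd_K^{par}(G)\geq\cd_K(G)$, with equality for $G=\mathbb{Z}$. They conjectured that equality holds for all groups \cite[Conjecture D]{ADK}, and singled out the case of free groups \cite[Conjecture E]{ADK}.

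Jerez \cite{Jerez} approached the comparison of the two theories through a globalization functor $\Lambda$ from partial to ordinary representations. He identified $H_\bullet^{par}(G,M)$ with $H_\bullet(G,\Lambda(M))$ for every group. In cohomology he obtained a spectral sequence and showed that, for countable $G$, it reduces to an isomorphism
\begin{equation}\label{eq: iso}
H^\bullet_{par}(G,M)\cong H^\bullet\big(G,\Hom_{\Kp}(\Lambda(\Kp),M)\big).\tag{$*$}
\end{equation}
This proves Conjecture D for countable groups. For uncountable groups he showed that $\Lambda(\Kp)$ is not projective, and bounded $\cd_K^{par}(G)$ by the sum of $\cd_K(G)$ and the undetermined projective dimension of this module. The following question remained.

\begin{problem}
What is the partial cohomological dimension of an arbitrary group? For which groups does classical cohomology compute partial cohomology by means of \eqref{eq: iso}?
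\end{problem}

We answer both parts. Let $\nu(G)$ be the least $n\in\mathbb{N}$ such that $|G|\leq\aleph_n$, and put $\nu(G)=\infty$ if there is none. Our main result, Theorem~\ref{t: main}, gives for every group and every nonzero commutative ring
\[
\boxed{\ \cd_K^{par}(G)=\max\{\cd_K(G),\ \hd_K(G)+\nu(G)\}\ }
\]
where $\hd_K(G)$ is the homological dimension. In particular, a free group of rank $\aleph_n$ has partial cohomological dimension $n+1$, so Conjectures D and E are false. The same theorem shows that $\Lambda(\Kp)$ has projective dimension exactly $\nu(G)$, and we deduce that \eqref{eq: iso} fails for \textit{every} uncountable group. We also find the global dimension of $\Kp$ over a field.

For a locally finite group of cardinality $\aleph_n$, the formula turns Conjecture D into the classical inequality $\cd_K(G)\geq n$. Holt \cite{Holt2} conjectured that such a group has cohomological dimension $n+1$ over a finite field whose characteristic is not the order of an element of $G$; see also \cite[Conjecture III.1]{BK}. Low-dimensional cases were established in \cite{Holt1,Holt2,DKLT}, and Kropholler and Thomas \cite{KT} proved that the conjecture is consistent with ZFC. We prove it in ZFC (Theorem~\ref{t: Holt}). Thus Conjecture D is true for all locally finite groups. Holt's further conjectures on the groups $H^\bullet(G,KG)$ are not considered here.

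The dependence on cardinality has a precedent in the theorem of Pierce \cite{Pierce} and Osofsky \cite{Osofsky2} that an ideal generated by $\aleph_n$ independent commuting idempotents has projective dimension $n$. The main point of the present work is that, in the presence of a group action, this contribution is added to the \textit{flat} dimension of the coefficients, and not to their projective dimension.

Section~1 fixes notation and states the results that we quote. In Section~2 we replace $\Kp$ by an ordinary crossed product $\cA$ and compute the projective dimension over $\cA$ of a representation of $G$. The lower bound is obtained from Kuratowski's free set theorem. Section~3 contains the main theorem, its consequences for the spectral sequence, and the case of locally finite groups.

\section{Preliminaries}

Throughout, $K$ is a nonzero commutative unital ring, $\otimes$ means $\otimes_K$, and $G$ is a group. Modules are right modules unless stated otherwise. We write $\pd$ and $\fd$ for projective and flat dimension, so that $\cd_K(G)=\pd_{KG}K$ and $\hd_K(G)=\fd_{KG}K$. Finite sets count as countable.

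\subsection{Partial representations and their cohomology}

The \textbf{partial group algebra} $\Kp$ is the $K$-algebra with generators $[g]$, $g\in G$, and relations
\[
[1]=1,\qquad [s][t][t^{-1}]=[st][t^{-1}],\qquad [s^{-1}][s][t]=[s^{-1}][st].
\]
The anti-automorphism $[g]\mapsto[g^{-1}]$ interchanges left and right modules. The elements $e_g:=[g][g^{-1}]$ are commuting idempotents with $[g]e_h=e_{gh}[g]$. For finite $S\subseteq G$ put $e_S:=\prod_{g\in S}e_g$. By Exel's normal form \cite{Exel}, the elements $e_S[g]$ with $\{1,g\}\subseteq S$ form a $K$-basis of $\Kp$. The elements $e_S$ with $1\in S$ span the subalgebra $\cB$, which is a $\Kp$-module under
\[
e_S\triangleleft[g]:=[g^{-1}]e_S[g]=e_{g^{-1}S\cup\{1\}}.
\]
By definition, $H^\bullet_{par}(G,M)=\Ext^\bullet_{\Kp}(\cB,M)$ and $\cd_K^{par}(G)=\pd_{\Kp}\cB$.

For a $KG$-module $V$, we regard $V\otimes\cB$ as a $\Kp$-module by
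\[
(v\otimes w)[g]:=vg\otimes(w\triangleleft[g]).
\]
For $V=K$ this is $\cB$. For $V=KG$, with $G$ also acting by left multiplication on the first factor, it is the bimodule $\Lambda(\Kp)$ \cite[Lemma 3.5 and Remark 3.6]{Jerez}. The reader may take this as the definition of $\Lambda(\Kp)$.

\begin{theorem}[{\cite[Theorem 3.22]{Jerez}}]\label{t: Jerez}
For each $\Kp$-module $M$ there is a spectral sequence
\[
E_2^{i,j}=H^i\big(G,\Ext^j_{\Kp}(\Lambda(\Kp),M)\big)\Rightarrow H^{i+j}_{par}(G,M).
\]
If $G$ is countable, then \eqref{eq: iso} holds.
\end{theorem}

\subsection{Homological dimension and cardinality}

For an exact sequence $0\to M'\to M\to M''\to0$ we shall use the standard inequalities
\begin{equation}\label{eq: pd}
\pd M'\leq\max\{\pd M,\pd M''-1\},\qquad \pd M''\leq\max\{\pd M,\pd M'+1\}.
\end{equation}
If $Q_\bullet$ is a projective resolution of a module of projective dimension at most $r$, then $Q_r/\partial Q_{r+1}$ is projective and the resolution splits from degree $r$ on. Hence there are module maps $s:Q_j\to Q_{j+1}$, for $j=r,r+1$, such that
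\begin{equation}\label{eq: homotopy}
\partial s+s\partial=1\quad\text{on }Q_{r+1}.
\end{equation}
For these and other basic facts see \cite{Weibel}. We need two further results.

\begin{theorem}[Jensen \cite{Jensen} for $n=0$, Osofsky \cite{Osofsky1}]\label{t: Osofsky}
Let $R$ be a ring and $n\in\mathbb{N}$.
\begin{enumerate}[(i)]
\item A flat $R$-module with a presentation by at most $\aleph_n$ generators and relations has projective dimension at most $n+1$.
\item If every right ideal of $R$ is generated by at most $\aleph_n$ elements, then the right global dimension of $R$ exceeds its weak global dimension by at most $n+1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Kuratowski \cite{Kuratowski}; see {\cite[Theorem 46.1]{EHMR}}]\label{t: Kuratowski}
Let $m\in\mathbb{N}$ and let $X$ be a set with $|X|\geq\aleph_m$. Suppose that $f$ assigns a finite subset of $X$ to each $m$-element subset of $X$. Then there is $U\subseteq X$ with $|U|=m+1$ such that $u\notin f(U\setminus\{u\})$ for all $u\in U$.
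\end{theorem}

\begin{definition}
A $KG$-module is \textbf{small} if it has a resolution by free modules of rank at most $\max\{|G|,\aleph_0\}$.
\end{definition}

The module $KG$ is small, and so is $K$, by the bar resolution.

\section{Modules over the Bernoulli crossed product}

\subsection{The partial group algebra as a corner}

The algebra $\Kp$ is a partial crossed product, and passing to an enveloping action gives a Morita context with an ordinary crossed product; see \cite{DE,ExelBook}. We recall this construction, with proofs, in the form that we need.

For a set $X$, let $\cC(X)$ be the commutative $K$-algebra generated by elements $p_x$, $x\in X$, subject only to $p_x^2=p_x$. It has the $K$-basis $p_S:=\prod_{x\in S}p_x$, where $S\subseteq X$ is finite. Put
\[
\cC:=\cC(G),\qquad \cA:=\cC\rtimes G\quad\text{with}\quad gp_hg^{-1}=p_{gh},\qquad p:=p_1.
\]
The algebra $\cA$ is free, on either side, over $\cC$ and over $KG$. Let $\cI$ be the ideal of $\cC$ generated by all $p_g$, and let $\cJ:=\cI\cA=\cA\cI=\cA p\cA$. Then $\cA/\cJ=KG$.

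If an ideal $\fa$ of $\cC$ is generated by idempotents, then it is the directed union of the ideals $u\cC$ with $u\in\fa$ idempotent. Consequently $\cC/\fa$ is a direct limit of projective $\cC$-modules, and so it is flat.

\begin{lemma}\label{l: base change}
Let $H\leq G$, let $\fa$ be an $H$-invariant ideal of $\cC$ generated by idempotents, and put $\cE:=(\cC/\fa)\rtimes H$. For every $\cA$-module $M$,
\[
\pd_\cE(M/M\fa)\leq\pd_\cA M.
\]
If $H=G$, then $\Ext^\bullet_\cA(M,N)\cong\Ext^\bullet_\cE(M/M\fa,N)$ for every $\cE$-module $N$.
\end{lemma}

\begin{proof}
The functor $M\mapsto M/M\fa=M\otimes_\cC\cC/\fa$ is exact. Since $\cA$ is free over $\cC\rtimes H$, the $\cE$-module $\cA/\cA\fa$ is free. Thus the functor preserves projective resolutions. When $H=G$, it is also left adjoint to restriction along $\cA\to\cE$.
\end{proof}

Let $V$ be a $KG$-module. We identify $V\otimes_{KG}\cA$ with $V\otimes\cC$, so that
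\[
(v\otimes c)c'=v\otimes cc',\qquad (v\otimes c)g=vg\otimes g^{-1}cg.
\]
We denote by $V_0$ the $\cA$-module $V$ on which every $p_g$ acts as zero. As $\cC=K\oplus\cI$, there is an exact sequence of $\cA$-modules
\begin{equation}\label{eq: ses}
0\to V\otimes\cI\to V\otimes\cC\to V_0\to0.
\end{equation}

\begin{lemma}\label{l: Morita}
The assignment $[g]\mapsto pgp$ defines an isomorphism $\Kp\cong p\cA p$. Under this identification:
\begin{enumerate}[(i)]
\item every $\Kp$-module is isomorphic to $Mp$ for some $\cA$-module $M$ with $M=M\cJ$;
\item if $M=M\cJ$, then $\Ext^\bullet_\cA(M,N)\cong\Ext^\bullet_{\Kp}(Mp,Np)$, naturally in $M$ and in the $\cA$-module $N$, and $\pd_\cA M=\pd_{\Kp}Mp$;
\item $(V\otimes\cI)\cJ=V\otimes\cI$, and $(V\otimes\cI)p\cong V\otimes\cB$ naturally in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity $pg_1p\cdots pg_kp=p\,p_{g_1}p_{g_1g_2}\cdots p_{g_1\cdots g_k}\,g_1\cdots g_k$ shows that the defining relations of $\Kp$ are respected. The resulting homomorphism sends $e_S[g]$ to $p_Sg$ whenever $\{1,g\}\subseteq S$, and these elements form a basis of $p\cA p$.

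For $(i)$, given a $\Kp$-module $W$, take $M=W\otimes_{p\cA p}p\cA$.

For $(ii)$, note that $M=M\cJ$ holds precisely when each element of $M$ is fixed by some idempotent of $\cI$. This condition passes to submodules. It is also equivalent to $M$ being a quotient of a direct sum of copies of $p\cA$. Therefore $M$ has a projective resolution $Q_\bullet$ by such direct sums. Then $Q_\bullet p$ is a free resolution of $Mp$, and restriction is an isomorphism $\Hom_\cA(Q_\bullet,N)\cong\Hom_{\Kp}(Q_\bullet p,Np)$. The equality of dimensions now follows from $(i)$.

For $(iii)$, the first assertion follows from $\cI^2=\cI$. The module $(V\otimes\cI)p$ equals $V\otimes p\cC$, and $(v\otimes p_S)pgp=vg\otimes p_{g^{-1}S\cup\{1\}}$ when $1\in S$. Hence $v\otimes p_S\mapsto v\otimes e_S$ is the required isomorphism.
\end{proof}

\begin{lemma}\label{l: sandwich}
For every $KG$-module $V$ we have $\pd_\cA(V\otimes\cC)\leq\pd_{KG}V\leq\pd_\cA(V\otimes\cI)$.
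\end{lemma}

\begin{proof}
The first inequality holds because $-\otimes_{KG}\cA$ preserves projective resolutions. For the second, let $\fa$ be generated by all $1-p_g$. Since $\cI+\fa=\cC$, we have $\cI/\cI\fa\cong\cC/\fa=K$. Apply Lemma~\ref{l: base change} with $H=G$ and $M=V\otimes\cI$.
\end{proof}

\subsection{The projective dimension of a global representation}

It remains to understand the last term of \eqref{eq: ses}. We begin with the upper bound.

\begin{proposition}\label{p: upper}
If $V$ is a nonzero small $KG$-module, then $\pd_\cA V_0\leq\fd_{KG}V+\nu(G)+1$.
\end{proposition}

\begin{proof}
We may assume that $d=\fd_{KG}V$ and $n=\nu(G)$ are finite. Let $W$ be a flat $KG$-module with at most $\aleph_n$ generators and relations. The $\cA$-module $\cA/\cJ$ is flat, being the direct limit of the modules $\cA/u\cA$ for idempotents $u\in\cI$. Since $W$ is a direct limit of free $KG$-modules, $W_0$ is flat over $\cA$. Moreover $\cJ=\sum_gp_g\cA$, so $W_0$ has at most $\aleph_n$ generators and relations over $\cA$. By Theorem~\ref{t: Osofsky}, $\pd_\cA W_0\leq n+1$.

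Truncating a free resolution of $V$ with ranks at most $\aleph_n$ at the $d$-th syzygy, we obtain a resolution of length $d$ by such modules $W$. The claim follows from \eqref{eq: pd}.
\end{proof}

The next proposition is the key step.

\begin{proposition}\label{p: lower}
Let $V$ be a $KG$-module and $H\leq G$ a subgroup of index at least $\aleph_m$. If $\Tor_d^{KH}(V,N)\neq0$ for some left $KH$-module $N$, then $\pd_\cA V_0\geq d+m+1$.
\end{proposition}

\begin{proof}
Suppose that $\pd_\cA V_0\leq d+m$. We show in three steps that $\Tor_d^{KH}(V,N)=0$.

\textbf{Step 1: making the action trivial.} Let $X$ be the set of right cosets of $H$, and let $\fa\subseteq\cC$ be generated by the elements $p_{hg}-p_g$, with $h\in H$ and $g\in G$. Each of these elements equals its own cube, so $\fa$ is also generated by their squares, which are idempotent. The quotient $\cC/\fa$ is $\cD:=\cC(X)$, and $H$ acts trivially on it. Since $V_0\fa=0$, Lemma~\ref{l: base change} gives
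\[
\pd_\cE V_0\leq d+m,\qquad\text{where }\cE=\cD\otimes KH.
\]

\textbf{Step 2: a resolution.} Order $X$ totally. Using formal symbols $b_S$, define a complex of $\cD$-modules by
\[
\cK_j:=\bigoplus_{S\subseteq X,\ |S|=j}p_S\cD\,b_S,\qquad
\partial(c\,b_S):=\sum_{i=0}^{j-1}(-1)^ic\,b_{S\setminus\{x_i\}},
\]
where $S=\{x_0<\dots<x_{j-1}\}$. This is the direct limit, over the finite subsets of $X$, of the tensor products of the two-term complexes $Kp_x\hookrightarrow K\oplus Kp_x$. Hence it resolves the module $K$ on which all $p_x$ act as zero. Its terms are free over $K$, so $\cK_\bullet\to K$ is a homotopy equivalence over $K$.

Let $P_\bullet\to V$ be a free resolution over $KH$. Then $Q_\bullet:=\cK_\bullet\otimes P_\bullet$ is a projective resolution of $V_0$ over $\cE$, and Step~1 provides maps $s$ as in \eqref{eq: homotopy} with $r=d+m$. Put $L_\bullet:=P_\bullet\otimes_{KH}N$. Applying $-\otimes_{KH}N$, we obtain $\cD$-linear maps $s$ on $\cK_\bullet\otimes L_\bullet$ with $\partial s+s\partial=1$ in total degree $d+m+1$.

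\textbf{Step 3: a free set.} Let $z\in L_d$ be a cycle. For $S\subseteq X$ with $|S|=m$, let $f(S)$ be the union of the finitely many sets $T$ for which $s(p_Sb_S\otimes z)$ has a nonzero component in $p_T\cD b_T\otimes L_\bullet$. By Theorem~\ref{t: Kuratowski}, there is $U\subseteq X$ with $|U|=m+1$ and $u\notin f(U\setminus\{u\})$ for all $u\in U$.

Let $\chi:\cD\to K$ be the algebra homomorphism with $\chi(p_x)=1$ for $x\in U$ and $\chi(p_x)=0$ otherwise. Define $\pi:\cK_\bullet\otimes L_\bullet\to L_\bullet$ by
\[
\pi(c\,b_T\otimes y):=\begin{cases}\chi(c)y&\text{if }T=U,\\0&\text{otherwise.}\end{cases}
\]
Since $\chi$ vanishes on $p_T\cD$ whenever $T\supsetneq U$, we have $\pi\partial=(-1)^{m+1}\partial\pi$. The element $w:=p_Ub_U\otimes z$ has degree $d+m+1$ and satisfies $\pi(w)=z$. As $\partial z=0$ and $s$ is $\cD$-linear,
\[
s\partial w=\sum_{u\in U}\pm\,s\big(p_{U\setminus\{u\}}b_{U\setminus\{u\}}\otimes z\big)\,p_u.
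\]
The summand indexed by $u$ has zero $U$-component, because $u\notin f(U\setminus\{u\})$. Thus $\pi s\partial w=0$, and
\[
z=\pi(w)=\pi\partial sw=(-1)^{m+1}\partial(\pi sw).
\]
Every cycle in $L_d$ is therefore a boundary, that is, $\Tor_d^{KH}(V,N)=0$.
\end{proof}

A countable group need not have a suitable subgroup of infinite index, so it requires a different argument. This case is needed only for Corollary~\ref{c: gldim}.

\begin{proposition}\label{p: lower countable}
Let $G$ be countably infinite and let $V$ be a $KG$-module. If $\Tor^{KG}_d(V,N)\neq0$ for some left $KG$-module $N$, then $\pd_\cA V_0\geq d+1$.
\end{proposition}

\begin{proof}
Suppose that $\pd_\cA V_0\leq d$. By Lemma~\ref{l: base change} with $\fa=\cI$, the $KG$-module $V$ has a projective resolution $P_\bullet$ with $P_j=0$ for $j>d$. Choose a split monomorphism $\iota:P_d\to F$ into a free module $F=\bigoplus_{g\in G}Wg$, where $W$ is a free $K$-module. It defines a class $[\iota]\in\Ext^d_{KG}(V,F)$.

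Write $G$ as an increasing union of finite sets $\Phi_k$, $k\in\mathbb{N}$. Let $M_k$ be the $KG$-module $F$, with $p_h$ acting on $Wg$ as $0$ if $gh\in\Phi_k$ and as $1$ otherwise. This action respects the relation $g'p_h=p_{g'h}g'$, so $M_k$ is an $\cA$-module. Choose a finite set $S\subseteq G$ with $|S|>|\Phi_k|$. The idempotent $\prod_{h\in S}(1-p_h)$ acts as zero on $M_k$ and as the identity on $V_0$. Applying Lemma~\ref{l: base change} to the ideal generated by its $G$-conjugates, we find that $\Ext_\cA^\bullet(V_0,M_k)=0$. Hence, for $\overline M:=\prod_kM_k/\bigoplus_kM_k$,
\[
\Ext^d_\cA(V_0,\overline M)\cong\Ext^{d+1}_\cA\Big(V_0,\bigoplus_kM_k\Big)=0.
\]

Given $x\in F$ and $h\in G$, we have $xp_h=0$ in $M_k$ for all large $k$. So the diagonal map $\Delta:F_0\to\overline M$ is $\cA$-linear, where $F_0$ is $F$ with all $p_h$ acting as zero. Restriction of scalars $\Ext^d_\cA(V_0,F_0)\to\Ext^d_{KG}(V,F)$ is surjective, since an extension of $KG$-modules can be inflated along $\cA\to KG$. By naturality of restriction, $\Delta_*[\iota]=0$ in $\Ext^d_{KG}(V,\overline M)$. Thus $\Delta\iota$ factors through $\partial:P_d\to P_{d-1}$, where $P_{-1}=0$.

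As a map of $KG$-modules, $\Delta$ is the direct limit of the split monomorphisms $F\to\prod_{j\geq k}F$. Hence $\Delta\iota$ remains injective after applying $-\otimes_{KG}N$, and so does $\partial:P_d\to P_{d-1}$. This gives $\Tor_d^{KG}(V,N)=0$, a contradiction.
\end{proof}

\begin{theorem}\label{t: V0}
Let $G$ be infinite and let $V$ be a nonzero $KG$-module. Then
\[
\pd_\cA V_0\geq\fd_{KG}V+\nu(G)+1,
\]
with equality if $V$ is small.
\end{theorem}

\begin{proof}
Let $d\leq\fd_{KG}V$ be a natural number, and choose $N$ with $\Tor_d^{KG}(V,N)\neq0$. If $G$ is countable, apply Proposition~\ref{p: lower countable}. Otherwise, note that $\Tor_d^{KG}(V,N)$ is the direct limit of the groups $\Tor_d^{KH}(V,N)$ over the finitely generated subgroups $H$. One of these is nonzero, and the corresponding $H$ has index $|G|$. Proposition~\ref{p: lower} then gives $\pd_\cA V_0\geq d+m+1$ for every natural number $m\leq\nu(G)$. The last assertion is Proposition~\ref{p: upper}.
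\end{proof}

\section{The dimension problem for partial group cohomology}

\subsection{Partial cohomological dimension}

We can now return to $\Kp$.

\begin{theorem}\label{t: main}
Let $G$ be any group and let $V$ be a nonzero small $KG$-module. Then
\[
\pd_{\Kp}(V\otimes\cB)=\max\{\pd_{KG}V,\ \fd_{KG}V+\nu(G)\}.
\]
In particular,
\[
\cd_K^{par}(G)=\max\{\cd_K(G),\ \hd_K(G)+\nu(G)\}\qquad\text{and}\qquad\pd_{\Kp}\Lambda(\Kp)=\nu(G).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{l: Morita}, the dimension in question is $r:=\pd_\cA(V\otimes\cI)$. Apply \eqref{eq: pd} to \eqref{eq: ses}. Lemma~\ref{l: sandwich} and Proposition~\ref{p: upper} give
\[
r\leq\max\{\pd_\cA(V\otimes\cC),\ \pd_\cA V_0-1\}\leq\max\{\pd_{KG}V,\ \fd_{KG}V+\nu(G)\}.
\]
Conversely, $r\geq\pd_{KG}V$ by Lemma~\ref{l: sandwich}. If $G$ is countable, this finishes the proof, since $\fd_{KG}V\leq\pd_{KG}V$. If $G$ is uncountable, then Theorem~\ref{t: V0}, \eqref{eq: pd} and Lemma~\ref{l: sandwich} give
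\[
\fd_{KG}V+\nu(G)+1\leq\pd_\cA V_0\leq\max\{\pd_\cA(V\otimes\cC),\ r+1\}=r+1.
\]
The two special cases are $V=K$ and $V=KG$.
\end{proof}

\begin{corollary}\label{c: conjecture D}
The equality $\cd_K^{par}(G)=\cd_K(G)$ holds if and only if $\cd_K(G)\geq\hd_K(G)+\nu(G)$. If $|G|\geq\aleph_\omega$, then $\cd_K^{par}(G)=\infty$.
\end{corollary}

\begin{example}\label{e: free}
Let $G$ be free of rank $\aleph_n$. Then $\cd_K(G)=\hd_K(G)=1$, and so
\[
\cd_K^{par}(G)=n+1.
\]
The kernel of the augmentation $\Kp\to\cB$, $z\mapsto1\triangleleft z$, therefore has projective dimension $n$. Conjecture E of \cite{ADK} asserts that this kernel is projective. Thus Conjectures D and E both fail for $n\geq1$, over every field. For these groups $H^2_{par}(G,-)\neq0$ while $H^2(G,-)=0$, so no other choice of a coefficient $G$-module could repair \eqref{eq: iso}.
\end{example}

\begin{example}
Let $1\leq a\leq b<\infty$ and let $G=\mathbb{Z}^a*F$, with $F$ free of rank $\aleph_{b-a}$. Then $\cd_K(G)=\hd_K(G)=a$ and $\cd_K^{par}(G)=b$. Taking $F$ of rank $\aleph_\omega$ gives $\cd^{par}_K(G)=\infty$.
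\end{example}

\begin{corollary}\label{c: gldim}
Let $K$ be a field and $G$ an infinite group. Then the global dimension of $\Kp$ is $\hd_K(G)+\nu(G)+1$. It is attained by the module $K$ on which every $[g]$ acts as the identity.
\end{corollary}

\begin{proof}
Let $K_1$ be the $\cA$-module $K$ on which all $g$ and all $p_g$ act as the identity. Then $K_1\cJ=K_1$, and $K_1p$ is the module in the statement. The automorphism of $\cA$ which fixes $G$ and sends $p_g$ to $1-p_g$ interchanges $K_1$ and $K_0$. By Lemma~\ref{l: Morita} and Theorem~\ref{t: V0}, $\pd_{\Kp}K=\hd_K(G)+\nu(G)+1$.

For the upper bound, assume that this number is finite. By Lemma~\ref{l: Morita} it suffices to bound the global dimension of $\cA$. For a $KG$-module $W$ and an $\cA$-module $M$, let $G$ act diagonally on $W\otimes M$ and let $\cC$ act on the second factor. The map $m\otimes g\mapsto g\otimes mg$ is an isomorphism $M\otimes_\cC\cA\cong KG\otimes M$. The ring $\cC$ is a directed union of finite products of copies of $K$, so it is von Neumann regular and $M$ is flat over it. Hence $KG\otimes M$ is flat over $\cA$, and by passing to direct limits so is $W\otimes M$ for every flat $W$. Tensoring a flat resolution of $K$ with $M$, we get $\fd_\cA M\leq\hd_K(G)$. Since $\dim_K\cA\leq\aleph_{\nu(G)}$, Theorem~\ref{t: Osofsky}$(ii)$ completes the proof.
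\end{proof}

\subsection{The globalization spectral sequence}

Theorem~\ref{t: main} determines which rows can occur in the spectral sequence of Theorem~\ref{t: Jerez}.

\begin{theorem}\label{t: collapse}
In the spectral sequence of Theorem~\ref{t: Jerez}, $E_2^{i,j}=0$ for $j>\nu(G)$. For every integer $q$ with $1\leq q\leq\nu(G)$, there is a $\Kp$-module $M$ such that
\[
H^q_{par}(G,M)\cong E_2^{0,q}\neq0\qquad\text{and}\qquad H^q\big(G,\Hom_{\Kp}(\Lambda(\Kp),M)\big)=0.
\]
Consequently, \eqref{eq: iso} holds for all $M$ if and only if $G$ is countable. For every uncountable group it already fails in degree one.
\end{theorem}

\begin{proof}
The first assertion follows from $\pd_{\Kp}\Lambda(\Kp)=\nu(G)$. As $\cA$-modules, $KG\otimes\cI\cong\cJ\cong\cI\otimes_\cC\cA$. Therefore
\[
\pd_\cC\cI\geq\pd_\cA(KG\otimes\cI)=\nu(G)\geq q,
\]
and there is a $\cC$-module $L$ with $\Ext^q_\cC(\cI,L)\neq0$. Let $N:=\Hom_\cC(\cA,L)$ be the coinduced $\cA$-module, and put $M:=Np$. Since $\cA$ is free over $\cC$, Lemma~\ref{l: Morita} gives isomorphisms, natural in the $KG$-module $V$,
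\[
\Ext^j_{\Kp}(V\otimes\cB,M)\cong\Ext^j_\cA(V\otimes\cI,N)\cong\Ext^j_\cC(V\otimes\cI,L).
\]
For $V=K$ we obtain $H^q_{par}(G,M)\cong\Ext_\cC^q(\cI,L)$. For $V=KG$ we obtain isomorphisms of $G$-modules
\[
\Ext^j_{\Kp}(\Lambda(\Kp),M)\cong\Hom_K\big(KG,\Ext^j_\cC(\cI,L)\big).
\]
These modules are coinduced from the trivial subgroup. Hence $E_2^{0,j}\cong\Ext^j_\cC(\cI,L)$, and $E_2^{i,j}=0$ for $i>0$. In particular $E_2^{q,0}=0$, as required.
\end{proof}

\subsection{Locally finite groups}

By Corollary~\ref{c: conjecture D}, deciding Conjecture D for locally finite groups requires a lower bound for their classical cohomological dimension. We obtain it by closing subgroups under a splitting of the bar resolution, a device familiar from the work of Kaplansky and Osofsky, and then studying the cosets of these subgroups.

Given subgroups $A_1,\dots,A_n$ of $G$, write $A_S:=\bigcap_{i\in S}A_i$ for $S\subseteq\{1,\dots,n\}$, with $A_\emptyset=G$. Put
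\begin{equation}\label{eq: Z}
E:=A_{\{1,\dots,n\}},\qquad F_i:=A_{\{1,\dots,n\}\setminus\{i\}},\qquad
Z:=\ker\Big(K[E\backslash G]\to\bigoplus_{i=1}^nK[F_i\backslash G]\Big),
\end{equation}
where the map is given by the natural projections. For $n=0$ this means $E=G$ and $Z=K$.

\begin{lemma}\label{l: cosets}
Let $G$ be any group with $|G|\geq\aleph_n$ and $\cd_K(G)\leq n$. Then there are subgroups $A_1,\dots,A_n$ such that $E$ is infinite, $[F_i:E]\geq n+1$ for all $i$, and $Z$ embeds in a free $KG$-module.
\end{lemma}

\begin{proof}
Let $C_j=K[G^{j+1}]$ be the homogeneous bar resolution, with $G$ acting diagonally on the right. By \eqref{eq: homotopy}, there is a $KG$-linear map $s:C_n\to C_{n+1}$ with $\partial s\partial=\partial$ on $C_{n+1}$. Call a subgroup $A$ \textit{closed} if $s(K[A^{n+1}])\subseteq K[A^{n+2}]$. The image of a tuple under $s$ involves only finitely many elements of $G$. By adjoining these elements and generating a subgroup, countably many times in succession, we see that every infinite subset of $G$ lies in a closed subgroup of the same cardinality.

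\textbf{Step 1: choosing the subgroups.} We choose closed subgroups $A_i$ and finite sets $U_i$ in the order $i=n,n-1,\dots,1$. At stage $i$, the group $D_{i+1}:=A_{\{i+1,\dots,n\}}$ will have cardinality at least $\aleph_i$; initially $D_{n+1}=G$. Let $A_i$ be a closed subgroup of cardinality $\aleph_{i-1}$ which contains $U_{i+1},\dots,U_n$ and a subset of $D_{i+1}$ of cardinality $\aleph_{i-1}$. Then $D_i=A_i\cap D_{i+1}$ has cardinality $\aleph_{i-1}$, so it has infinite index in $D_{i+1}$. Let $U_i$ consist of $n+1$ elements of $D_{i+1}$ lying in distinct right cosets of $D_i$.

The group $E=D_1$ is infinite. By construction, $U_i\subseteq A_j$ both for $j>i$ and for $j<i$, so $U_i\subseteq F_i$. Since $E\subseteq D_i$, we get $[F_i:E]\geq n+1$.

\textbf{Step 2: a quotient complex.} For $A\leq G$, let $C^A_\bullet\subseteq C_\bullet$ be spanned by the tuples whose entries lie in a single right coset of $A$. This is a subcomplex of $KG$-modules whose only homology is $K[A\backslash G]$, in degree zero. If $A$ is closed, then $s(C_n^A)\subseteq C_{n+1}^A$, by equivariance of $s$. Put
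\[
T_\bullet:=C_\bullet\Big/\sum_{i=1}^nC_\bullet^{A_i}.
\]
Each $T_j$ is free over $KG$, since it has as $K$-basis a $G$-invariant set of tuples. The map $s$ descends to $T_n\to T_{n+1}$ and still satisfies $\partial s\partial=\partial$. Hence the endomorphism $1-\partial s$ of $T_n$ has kernel exactly $\partial T_{n+1}$. It follows that $H_n(T_\bullet)\subseteq T_n/\partial T_{n+1}$ embeds in the free module $T_n$.

\textbf{Step 3: its homology.} Consider the double complex whose $j$-th column is $\bigoplus_{|S|=j}C_\bullet^{A_S}$, for $0\leq j\leq n$. The horizontal differential is the alternating sum of the inclusions $C_\bullet^{A_S}\subseteq C_\bullet^{A_{S\setminus\{i\}}}$. A tuple $\sigma$ belongs to $C_\bullet^{A_S}$ if and only if $S\subseteq I(\sigma):=\{i:\sigma\in C_\bullet^{A_i}\}$. So the contribution of $\sigma$ to its row is the augmented chain complex of the simplex with vertex set $I(\sigma)$. This is exact if $I(\sigma)\neq\emptyset$, and is $K\sigma$ in column zero otherwise. The total complex is therefore quasi-isomorphic to $T_\bullet$.

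Taking the homology of the columns instead, we see that the total complex is also quasi-isomorphic to the complex with terms $\bigoplus_{|S|=j}K[A_S\backslash G]$, $0\leq j\leq n$. The homology of the latter in degree $n$ is $Z$. Thus $Z\cong H_n(T_\bullet)$, and Step~2 applies.
\end{proof}

\begin{lemma}\label{l: counting}
Let $K$ be a field and $G$ a locally finite group. In the notation of \eqref{eq: Z}:
\begin{enumerate}[(i)]
\item if $[F_i:E]\geq n+1$ for all $i$, then $Z\neq0$;
\item if $E$ is infinite, then $\Hom_{KG}(Z,KG)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(i)$, choose a finite subgroup $L$ which contains, for each $i$, elements from $n+1$ distinct right cosets of $E$ in $F_i$. Then $[F_i\cap L:E\cap L]\geq n+1$. The cosets $El$ with $l\in L$ span a subspace of $K[E\backslash G]$ of dimension $[L:E\cap L]$. Its image in $\bigoplus_iK[F_i\backslash G]$ has dimension at most
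\[
\sum_{i=1}^n[L:F_i\cap L]\leq\frac{n}{n+1}[L:E\cap L].
\]
Hence the kernel is nonzero.

For $(ii)$, suppose that $\phi:Z\to KG$ is $KG$-linear and that $a=\phi(z)\neq0$. Choose a finite subgroup $L_0$ such that $a\in KL_0$ and $z$ is a linear combination of cosets $El$ with $l\in L_0$. Let $L\supseteq L_0$ be any finite subgroup. As $t$ runs over a right transversal of $L_0$ in $L$, the elements $at$ have disjoint supports. Therefore
\[
[L:L_0]\leq\dim_K(aKL)\leq\dim_K(zKL)\leq[L:E\cap L].
\]
So $|E\cap L|\leq|L_0|$ for all such $L$. This is impossible, because $L$ can be chosen to contain any given finite subset of $E$.
\end{proof}

\begin{theorem}\label{t: Holt}
If $G$ is a locally finite group with $|G|\geq\aleph_n$, then $\cd_K(G)\geq n+1$.
\end{theorem}

\begin{proof}
A projective resolution of $K$ over $KG$ splits over $K$, so it remains a resolution after passing to a residue field $k$ of $K$. Thus $\cd_k(G)\leq\cd_K(G)$, and we may assume that $K$ is a field. If $\cd_K(G)\leq n$, take subgroups as in Lemma~\ref{l: cosets}. By Lemma~\ref{l: counting}$(i)$, $Z$ is a nonzero submodule of a free module, so it has a nonzero homomorphism to $KG$. This contradicts Lemma~\ref{l: counting}$(ii)$.
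\end{proof}

\begin{corollary}\label{c: locally finite}
Every locally finite group satisfies $\cd_K^{par}(G)=\cd_K(G)$. For infinite $G$, the common value is $\nu(G)+1$ if the orders of all elements of $G$ are invertible in $K$, and $\infty$ otherwise.
\end{corollary}

\begin{proof}
Finite groups are covered by Theorem~\ref{t: main}, so let $G$ be infinite. If some element has order not invertible in $K$, then the cyclic group it generates has infinite cohomological dimension over a residue field of $K$. Hence $\cd_K^{par}(G)\geq\cd_K(G)=\infty$. Otherwise $K$ is the direct limit of the projective modules $K[H\backslash G]$, with $H$ finite, so $\hd_K(G)=0$. Theorems~\ref{t: Osofsky}$(i)$ and \ref{t: Holt} give $\cd_K(G)=\nu(G)+1$, and Theorem~\ref{t: main} gives the same value for $\cd_K^{par}(G)$.
\end{proof}

We finish with the partial analogue of the Stallings--Swan theorem \cite{Stallings,Swan}, which says that the groups with $\cd_{\mathbb{Z}}(G)\leq1$ are the free groups.

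\begin{corollary}
We have $\cd_K^{par}(G)\leq1$ if and only if $G$ is countable and $\cd_K(G)\leq1$. In particular, $\cd_{\mathbb{Z}}^{par}(G)\leq1$ if and only if $G$ is a countable free group.
\end{corollary}

\begin{proof}
By Theorem~\ref{t: main}, we only have to exclude an uncountable group with $\hd_K(G)=0$ and $\cd_K(G)\leq1$. For each finitely generated subgroup $H$ of such a group, the $KH$-module $K$ is flat and finitely presented, hence projective. The augmentation $KH\to K$ then splits, which forces $H$ to be finite. So $G$ is locally finite, and Theorem~\ref{t: Holt} gives $\cd_K(G)\geq2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAR} E.~R. Alvares, M.~M. Alves and M.~J. Redondo, \emph{Cohomology of partial smash products}, J. Algebra \textbf{482} (2017), 204--223.

\bibitem{ADK} M.~M. Alves, M. Dokuchaev and D.~H. Kochloukova, \emph{Homology and cohomology via the partial group algebra}, arXiv:2006.10173.

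\bibitem{BK} M.~R. Bridson and P.~H. Kropholler, \emph{Dimension of elementary amenable groups}, J. Reine Angew. Math. \textbf{699} (2015); arXiv:1208.1084.

\bibitem{DKLT} W. Dicks, P.~H. Kropholler, I.~J. Leary and S. Thomas, \emph{Classifying spaces for proper actions of locally finite groups}, J. Group Theory \textbf{5} (2002), 453--480.

\bibitem{DE} M. Dokuchaev and R. Exel, \emph{Associativity of crossed products by partial actions, enveloping actions and partial representations}, Trans. Amer. Math. Soc. \textbf{357} (2005), 1931--1952.

\bibitem{EHMR} P. Erd\H{o}s, A. Hajnal, A. M\'at\'e and R. Rado, \emph{Combinatorial Set Theory: Partition Relations for Cardinals}, North-Holland, 1984.

\bibitem{Exel} R. Exel, \emph{Partial actions of groups and actions of inverse semigroups}, Proc. Amer. Math. Soc. \textbf{126} (1998), 3481--3494.

\bibitem{ExelBook} R. Exel, \emph{Partial Dynamical Systems, Fell Bundles and Applications}, Math. Surveys Monogr. 224, Amer. Math. Soc., 2017.

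\bibitem{Holt1} D.~F. Holt, \emph{Uncountable locally finite groups have one end}, Bull. London Math. Soc. \textbf{13} (1981), 557--560.

\bibitem{Holt2} D.~F. Holt, \emph{The cohomological dimensions of locally finite groups}, J. London Math. Soc. (2) \textbf{24} (1981), 129--134.

\bibitem{Jensen} C.~U. Jensen, \emph{On homological dimensions of rings with countably generated ideals}, Math. Scand. \textbf{18} (1966), 97--105.

\bibitem{Jerez} E. Jerez, \emph{On the homology of partial group representations}, arXiv:2404.14650.

\bibitem{KT} P.~H. Kropholler and S. Thomas, \emph{The consistency of Holt's conjectures on cohomological dimension of locally finite groups}, J. London Math. Soc. (2) \textbf{55} (1997), 76--86.

\bibitem{Kuratowski} K. Kuratowski, \emph{Sur une caract\'erisation des alephs}, Fund. Math. \textbf{38} (1951), 14--17.

\bibitem{Osofsky1} B.~L. Osofsky, \emph{Upper bounds on homological dimensions}, Nagoya Math. J. \textbf{32} (1968), 315--322.

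\bibitem{Osofsky2} B.~L. Osofsky, \emph{Homological dimension and cardinality}, Trans. Amer. Math. Soc. \textbf{151} (1970), 641--649.

\bibitem{Pierce} R.~S. Pierce, \emph{The global dimension of Boolean rings}, J. Algebra \textbf{7} (1967), 91--99.

\bibitem{Stallings} J.~R. Stallings, \emph{On torsion-free groups with infinitely many ends}, Ann. of Math. (2) \textbf{88} (1968), 312--334.

\bibitem{Swan} R.~G. Swan, \emph{Groups of cohomological dimension one}, J. Algebra \textbf{12} (1969), 585--610.

\bibitem{Weibel} C.~A. Weibel, \emph{An Introduction to Homological Algebra}, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
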